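\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\wap}{\mathscr{WAP}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Extreme non-Arens regularity of the Fourier algebra]{Extreme Non-Arens Regularity of the Fourier Algebra of a Non-Discrete Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fourier algebra $A(G)$ of every non-discrete locally compact group $G$ is extremely non-Arens regular in Granirer's sense: $VN(G)$ is a continuous linear image of a closed subspace of $VN(G)/\wap(A(G))$. This was known for abelian groups, and for groups whose local weight is at least their compact covering number. If $G$ is metrizable and its identity component has a non-solvable Lie quotient, then $VN(G)/\wap(A(G))$ even contains a linear isometric copy of $VN(G)$.
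\end{abstract}
\maketitle

\section{Introduction}

Arens \cite{A} found two natural extensions of the product of a Banach algebra $A$ to $A^{**}$, and $A$ is \emph{Arens regular} when they agree. By a theorem of Pym \cite{P}, this happens exactly when the space $\wap(A)$ of weakly almost periodic functionals is all of $A^*$. The quotient $A^*/\wap(A)$ therefore measures the failure of regularity. Granirer \cite{G} called $A$ \emph{extremely non-Arens regular} if some closed subspace of this quotient can be mapped onto $A^*$ by a bounded operator.

For group algebras the picture is complete. Young \cite{Y} showed that $L^1(G)$ is irregular for all infinite $G$. After several partial results, among them \cite{BF}, Filali and Galindo \cite{FG} showed that it is always extremely so.

The notion was first introduced, however, for the Fourier algebra $A(G)$. Forrest \cite{F} proved that $A(G)$ is irregular whenever $G$ is not discrete. Granirer \cite{G} obtained extreme irregularity for non-discrete second countable groups. Hu \cite{H} extended this to non-discrete groups with $w(G)\ge\kappa(G)$, where $w(G)$ is the local weight and $\kappa(G)$ the compact covering number. The abelian case follows from \cite{FG}, which ends by asking about the remaining groups. The later papers \cite{FG2,FG3} give general criteria and isometric embeddings, and they cover countable discrete groups with an infinite amenable subgroup. For non-discrete groups, Hu's inequality has remained in the hypotheses; see the introduction of \cite{FG4}.

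We remove it altogether.
\medskip

\noindent{\bf Theorem A.} {\it The Fourier algebra $A(G)$ is extremely non-Arens regular for every non-discrete locally compact group $G$.}
\medskip

In one of the cases we obtain more.
\medskip

\noindent{\bf Theorem B.} {\it Let $G$ be a metrizable locally compact group whose identity component has a non-solvable Lie quotient. Then $VN(G)/\wap(A(G))$ contains a linear isometric copy of $VN(G)$.}
\medskip

Theorem A uses Granirer's definition, which is also that of \cite{FG}. We do not claim the stronger property introduced in \cite{FG3}, that the quotient contains an isomorphic copy of $VN(G)$, for all non-discrete groups. Nor do we treat discrete groups, for which even Arens irregularity is listed as open in \cite[Section 5]{LU}.

\subsection{The spaces}
Let $\lambda$ be the left regular representation of $G$. The algebra $A(G)$ consists of the coefficients $\omega_{\xi,\eta}(g)=\langle\lambda(g)\xi,\eta\rangle$ with $\xi,\eta\in L^2(G)$. Its dual is the von Neumann algebra $VN(G)$ generated by $\lambda(G)$, with $\langle x,\omega_{\xi,\eta}\rangle=\langle x\xi,\eta\rangle$; see \cite{KL}.

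We write $\W=\wap(A(G))$. By Grothendieck's criterion, $w\in\W$ if and only if
\[\lim_n\lim_m\langle w,u_nv_m\rangle=\lim_m\lim_n\langle w,u_nv_m\rangle\]
for all bounded sequences $(u_n)$, $(v_m)$ in $A(G)$, the limits being taken along free ultrafilters. Translations are isometric automorphisms of $A(G)$, so $\lambda(g)\W\lambda(g')=\W$ for all $g,g'\in G$.

\subsection{Outline of our approach}
The proofs in \cite{G,H} find $\ell^\infty(w(G))$ in the quotient and then place $VN(G)$ inside $\ell^\infty(w(G))$. For large $\kappa(G)$ that space is too small. The dual difficulty was overcome in \cite{FG} by splitting off a metrizable direct factor, at the level of measure spaces. Nothing like this is available for $VN(G)$. The group may be a non-split extension of an open subgroup, and it may act near its identity by a very large group of local automorphisms. Our proof has three ingredients.
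\begin{itemize}
\item We do not look for a linear embedding. A \emph{non-linear} map $\theta$ on the unit ball of $VN(G)$ suffices, provided it satisfies one inequality on finite sums (Lemma \ref{criterion}). This allows us to replace each operator by its own Kaplansky approximants.
\item The approximants are placed in orthogonal corners of $VN(G)$, which we call \emph{blocks}. Orthogonal blocks with alternating signs already appear in \cite{G,H,FG,FG3}. The new difficulty is that the blocks are fixed in advance, yet must suit every finite subset of $G$.
\item For each finite sum we find two families of functionals that weakly almost periodic operators cannot tell apart, but whose difference sees the norm of the sum.
\end{itemize}
The construction of the blocks depends on the local structure of $G$. Section \ref{nonmet} treats all non-metrizable groups at once. Sections \ref{solv}--\ref{tall} treat four classes of metrizable groups, and Section \ref{final} shows that these cover everything.

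\section{Notation and terminology}

Throughout, $G$ is a non-discrete locally compact group and $\fw=w(G)$. Thus $G$ is metrizable exactly when $\fw=\aleph_0$.

\subsection{Groups and operators}
We identify $\C G$ with the linear span of $\lambda(G)$. For a closed subgroup $B$ we identify $VN(B)$ with the von Neumann algebra generated by $\lambda(B)$. If $B$ is compact, $p(B)$ is the projection onto the $B$-fixed vectors, and $\int_B$ is the integral for its normalized Haar measure. A \emph{state} is a continuous positive definite function with value $1$ at $e$.

We use the local splitting theorem, due to Iwasawa, Gleason and Yamabe; see \cite{HM2}.

\begin{theorem}\label{split}
Every neighbourhood of $e$ contains a compact subgroup $N$ with the following property. There are a connected Lie group $\Lambda$ and a continuous open homomorphism $\Lambda\times N\to G$ which has discrete kernel and is the identity on $N$.
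\end{theorem}

The image $H$ of this homomorphism is an open subgroup, $N$ is normal in $H$, and $H/N$ is a connected Lie group. In particular, all subgroups contained in a small enough neighbourhood of $e$ lie in $N$.

\subsection{Admissible maps}
Let $\theta$ be any map from the unit ball of $VN(G)$ to itself. Given finitely many elements $x_\nu$ of the ball and scalars $c_\nu$, we write
\[X=\sum_\nu c_\nu x_\nu,\qquad X^\theta=\sum_\nu c_\nu\theta(x_\nu).\]
We call $\theta$ \emph{admissible} if $\dist(X^\theta,\W)\ge\frac12\|X\|$ for all such finite sums.

\begin{lemma}\label{criterion}
If there is an admissible map, then $A(G)$ is extremely non-Arens regular.
\end{lemma}
\begin{proof}
The rule $X^\theta+\W\mapsto X$ is well defined, linear and bounded on the span of the classes $\theta(x)+\W$. Its extension to the closed span has the unit ball of $VN(G)$ in its range, so it is onto.
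\end{proof}

Let $\mathscr J$ be the directed set of finite subsets of $\fw$. When $G$ is metrizable we take $\mathscr J=\N$ instead.

\begin{lemma}\label{kap}
Every contraction $x\in VN(G)$ is the weak$^*$ limit of a net $(x_j)_{j\in\mathscr J}$ of contractions in $\C G$.
\end{lemma}
\begin{proof}
Let $H$ be an open $\sigma$-compact subgroup. Since $L^2(H)$ has density at most $\fw$, the space $xL^2(H)$ is contained in $L^2(G')$ for a subgroup $G'\supset H$ with $[G':H]\le\fw$. As $x$ commutes with right translations, it preserves every $L^2(G'g)$, and so $x\in VN(G')$.

Let $(u_\beta)_{\beta<\fw}$ be dense in $A(G')$. By Kaplansky's density theorem there is a contraction $x_j\in\C G'$ with $|\langle x-x_j,u_\beta\rangle|\le 1/(1+|j|)$ for all $\beta\in j$. These converge to $x$. When $\fw=\aleph_0$, use only the sets $j=\{0,\dots,n\}$.
\end{proof}

We fix such a net for every $x$, and write $X_j=\sum_\nu c_\nu(x_\nu)_j$. Then $X_j\to X$ weak$^*$, so $\liminf_j\|X_j\|\ge\|X\|$.

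The next lemma is a form of the uniqueness of the invariant mean on $\W$. It rests on the familiar argument with topologically invariant sequences; compare \cite{R,G}.

\begin{lemma}\label{mean}
Let $G$ be metrizable and let $N$ be a compact subgroup. There is a function $m_N\colon\W\to\C$ such that
\[\langle w\zeta_n,\zeta_n'\rangle-\langle\zeta_n,\zeta_n'\rangle\,m_N(w)\longrightarrow0\qquad(w\in\W)\]
for all bounded sequences $(\zeta_n)$, $(\zeta_n')$ of $\lambda(N)$-fixed vectors whose supports eventually lie in any given neighbourhood of $N$.
\end{lemma}
\begin{proof}
Put $u_n=\omega_{\zeta_n,\zeta_n'}$, and let $u=\omega_{\alpha,\alpha'}$ with $\alpha,\alpha'$ fixed by $\lambda(N)$. Then $uu_n$ is the coefficient of $\lambda\otimes1$ given by the vector-valued functions $g\mapsto\zeta_n(g)\lambda(g^{-1})\alpha$ and $g\mapsto\zeta_n'(g)\lambda(g^{-1})\alpha'$. Their distances to $\zeta_n\otimes\alpha$ and $\zeta_n'\otimes\alpha'$ tend to $0$. Hence $\|uu_n-u(e)u_n\|\to0$.

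Fix one sequence $(v_m)$ of the same kind as $(u_n)$ with $v_m(e)=1$. Let $m_N(w)$ be the limit of $\langle w,v_m\rangle$ along a fixed free ultrafilter. The two iterated limits of $\langle w,u_nv_m\rangle$ are $\lim_nu_n(e)\,m_N(w)$ and $\lim_n\langle w,u_n\rangle$. They agree for every free ultrafilter on the index $n$, which proves the lemma.
\end{proof}

\begin{lemma}\label{blocks}
Let $G$ be metrizable. For $j,n\in\N$ let $\mathscr U_{j,n}\subset A(G)$ be a set of states that is equicontinuous at $e$. Suppose that
\[\lim_n\sup_{u\in\mathscr U_{j,n}}\int_C|u|=0\]
for each $j$ and each compact $C\subset G$. Then there are integers $n_j\ge j$ and pairwise orthogonal projections $b_j\in VN(G)$ with $\langle b_j,u\rangle\ge1-1/j$ for all $u\in\mathscr U_{j,n_j}$.
\end{lemma}
\begin{proof}
Let $\phi_i\in C_c(G)$, $i\ge1$, be non-negative, with integral $1$ and with supports shrinking to $e$. Put $h=\sum_i2^{-i}\lambda(\phi_i)^*\lambda(\phi_i)$. By hypothesis $\langle h,u\rangle\to0$ as $n\to\infty$, uniformly for $u\in\mathscr U_{j,n}$. For each $t>0$ the same is then true of $\langle1_{(t,1]}(h),u\rangle$.

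Now fix $j$, $n$ and $\eps>0$. By equicontinuity there is an $i$ such that $\|\lambda(\phi_i)^*\psi-\psi\|\le\eps$ whenever $\omega_{\psi,\psi}\in\mathscr U_{j,n}$. Then $\|1_{[0,t]}(h)\psi\|\le\eps+(2^it)^{1/2}$. So $\langle1_{[0,t]}(h),u\rangle\to0$ as $t\to0$, uniformly for $u\in\mathscr U_{j,n}$.

Starting from $t_1=1$, choose alternately $n_j$ large and $t_{j+1}<t_j$ small, and put $b_j=1_{(t_{j+1},t_j]}(h)$.
\end{proof}

\section{Non-metrizable groups}\label{nonmet}

\begin{lemma}\label{null}
If $\fw>\aleph_0$, then $G$ has a profinite subgroup $P$ containing a set of cardinality $\fw$ that converges to $e$. That is, each neighbourhood of $e$ contains all but finitely many of its points.
\end{lemma}
\begin{proof}
A profinite group of uncountable weight $\fw$ has a generating set of cardinality $\fw$ converging to $e$; see \cite[Sections 2.4 and 2.6]{RZ}. So it is enough to find a profinite subgroup of weight $\fw$.

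The subgroup $N$ of Theorem \ref{split} has weight $\fw$. By Lee's supplement theorem \cite[Theorem 9.41]{HM}, it has a profinite subgroup mapping onto $N/N_0$. This suffices if $N/N_0$ has weight $\fw$. Otherwise $N_0$ has weight $\fw$, and so does a maximal pro-torus $T$ of $N_0$ \cite[Theorem 9.36]{HM}. Let $E\subset\widehat T$ be the subgroup generated by a maximal independent set. Then $\widehat T/2E$ is a torsion group of cardinality $\fw$, and its dual is the required subgroup.
\end{proof}

The blocks below are labelled partly by stationary sets and partly by the size of a finite support. We borrow the second device from Fern\'andez-Bret\'on's colourings of uncountable groups \cite{FB}.

\begin{theorem}\label{T:nonmet}
If $G$ is not metrizable, there is an admissible map.
\end{theorem}
\begin{proof}
\emph{Step 1: the blocks.} Split the set given by Lemma \ref{null} into countably infinite parts, indexed by the pairs $(n,\alpha)\in\N\times\fw$. Let $B_{n,\alpha}$ be the closed subgroup generated by one part, and $\overline B_{n,\alpha}$ its closed normal closure in $P$. Each $B_{n,\alpha}$ is infinite. Finitely many of them generate a metrizable closed subgroup, since it is generated by a sequence converging to $e$. Each neighbourhood of $e$ contains all but finitely many $\overline B_{n,\alpha}$.

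The sum $T=\sum_{n,\alpha}(1-p(\overline B_{n,\alpha}))$ acts as a finite integer scalar in each irreducible representation of $P$. Choose a function $\mu$ on the non-negative integers such that, for each $n$, we have $\mu=n$ on $[a,a^2]$ for arbitrarily large $a$. Let $z_n$ be the spectral projection of $T$ for the set $\mu^{-1}(n)$. It is central in $VN(P)$.

Let $P_{n,\alpha}$ be the closed subgroup generated by the $B_{n,\beta}$ with $\beta<\alpha$, and put
\[r_{n,\alpha}=p(P_{n,\alpha})-p(P_{n,\alpha+1}).\]
For fixed $n$ these projections are pairwise orthogonal.

By Solovay's theorem \cite[Chapter 8]{J}, every regular uncountable cardinal $\varkappa$ splits into $\varkappa$ stationary sets. Apply this to $\fw$ if it is regular. Otherwise apply it to each successor cardinal $\varkappa<\fw$, discarding the ordinals below the predecessor of $\varkappa$. We obtain pairwise disjoint sets $S_j^+,S_j^-\subset\fw$, $j\in\mathscr J$, such that $S_j^+$ and $S_j^-$ are stationary subsets of the same regular uncountable cardinal $\varkappa_j$. Define
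\[b_j^\pm=\sum_nz_n\sum_{\alpha\in S_j^\pm}r_{n,\alpha},\qquad
\theta(x)=\sum_{j\in\mathscr J}\bigl(b_j^+x_jb_j^+-b_j^-x_jb_j^-\bigr).\]
The projections $b_j^\pm$ are pairwise orthogonal, so $\theta(x)$ is a contraction. Given a finite sum $X$, we show that $\dist(X^\theta,\W)\ge\|X_j\|$ for every $j$. This proves the theorem.

\smallskip
\emph{Step 2: the functionals.} Fix $j$. Let $N$ and $\Lambda$ be as in Theorem \ref{split}, and let $\xi,\xi'$ be compactly supported unit vectors that are invariant under right translation by $N$. As $N$ varies, such vectors are dense in the unit sphere. So it suffices to prove
\begin{equation}\label{goal}\dist(X^\theta,\W)\ge|\langle X_j\xi,\xi'\rangle|.\end{equation}

Choose a compact symmetric neighbourhood $V$ of $e$ in $\Lambda$ such that $V^8\times N$ is mapped injectively into $G$, and identify this set with its image. We can write $\xi=\sum_{f\in F}\lambda(f)(\phi_f\otimes1)$, where $F\subset G$ is finite, $\phi_f\in L^2(V)$, and the terms have disjoint supports. Write $\xi'$ in the same way, with functions $\phi_f'$ and the same $F$.

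For a state $u$ on $N$, choose $\zeta_u\in L^2(N)$ with $u=\omega_{\zeta_u,\zeta_u}$. Put $\xi_u=\sum_f\lambda(f)(\phi_f\otimes\zeta_u)$, and define $\xi_u'$ likewise. These are unit vectors, and $v_u=\omega_{\xi_u,\xi_u'}$ is given by
\[v_u(g)=\sum_{f,f'\in F}(\omega_{\phi_f,\phi'_{f'}}\otimes u)(f'^{-1}gf),\]
where each tensor product vanishes off $V^2\times N$. We write $B^f=f^{-1}Bf$ and note three facts.
\begin{enumerate}
\item[(a)] There is a finite set $C_0\subset N$ such that $|\langle X_j,v_u\rangle-\langle X_j\xi,\xi'\rangle|$ is at most a constant times $\max_{C_0}|u-1|$. Indeed, $X_j$ has finite support.
\item[(b)] If $w\in\W$, the iterated limits of $\langle w,v_{u_iu_l'}\rangle$ agree for all sequences of states $(u_i)$, $(u'_l)$. Indeed, $a'=|V|^{-1}\omega_{1_V,1_{V^3}}$ equals $1$ on $V^2$, and the functions $a'\otimes u'$ are bounded in $A(G)$. Moreover $a\otimes uu'=(a\otimes u)(a'\otimes u')$ when $a$ is supported in $V^2$.
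\item[(c)] If $\psi=\lambda(f)(\phi\otimes\zeta_u)$ is a unit vector and $B$ is a compact subgroup with $B^f\subset N$, then $\|p(B)\psi\|^2=\int_{B^f}u$.
\end{enumerate}

\smallskip
\emph{Step 3: states that are almost trivial below a given level.} For a finite-dimensional unitary representation $\rho$ of $N$, let $I(\rho)$ be the set of pairs $(m,\beta)$ such that $\overline B{}_{m,\beta}^{\,f}\not\subset\ker\rho$ for some $f\in F$. This set is finite, since all sufficiently small subgroups of $G$ lie in $\ker\rho$. Applying this to the trivial representation, we fix $n$ such that $\overline B{}_{n,\alpha}^{\,f}\subset N$ for all $\alpha$ and all $f\in F$.

Let $\eps>0$. For each $\alpha<\varkappa_j$ choose a representation $\rho_\alpha$ whose normalized character $\chi_\alpha$ satisfies
\[\int_{B_{n,\alpha}^f}\chi_\alpha\le\eps\qquad(f\in F).\]
To find one, take $\rho$ such that each of these infinite subgroups has more than $1/\eps$ points in its image. The normalized characters of $(1\oplus\rho)^{\otimes m}$ converge pointwise to $1_{\ker\rho}$, so a large $m$ works.

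By Fodor's lemma, $S_j^+$ has a stationary subset $S^+$ on which the following are constant:
\[\dim\rho_\alpha,\qquad|I(\rho_\alpha)|,\qquad R=\{\beta<\alpha:(n,\beta)\in I(\rho_\alpha)\}.\]
Choose $S^-\subset S_j^-$ in the same way. Let $k$ be the larger of the two values of $|I(\rho_\alpha)|$. Choose an integer $a\ge2$ with $\mu=n$ on $[a/2,2ak]$.

Fix a sign. Let $P_R$ be the closed subgroup generated by the $B_{n,\beta}$ with $\beta\in R$. The set $C=C_0\cup\bigcup_{f\in F}P_R^f$ is compact and metrizable, so the restrictions $\rho_\alpha|_C$, $\alpha\in S^\pm$, lie in a separable Banach space. Hence there are arbitrarily large $\alpha<\alpha'$ in $S^\pm$ with $\|\rho_\alpha-\rho_{\alpha'}\|\le\eps/a$ on $C$. We call
\[u(g)=\frac1{\dim\rho_\alpha}\operatorname{tr}\bigl(\rho_\alpha(g)\rho_{\alpha'}(g)^*\bigr)\]
a \emph{piece at} $\alpha$. It is a state on $N$, and for $f\in F$ it has these properties:
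\begin{enumerate}
\item[(d)] $|u-1|\le\eps/a$ on $C_0$ and on $P_{n,\alpha}^f$;
\item[(e)] $u=\chi_\alpha$ on $B_{n,\alpha}^f$;
\item[(f)] $\overline B{}_{m,\beta}^{\,f}$ lies in $N$, and $u=1$ on it, for all but at most $2k$ pairs $(m,\beta)$.
\end{enumerate}
For (d), note that $\rho_\alpha$ and $\rho_{\alpha'}$ are both trivial on $B^f_{n,\beta}$ when $\beta<\alpha$ and $\beta\notin R$. So $P_{n,\alpha}^f$ and $P_R^f$ have the same image under $\rho_\alpha\oplus\rho_{\alpha'}$. Property (e) holds because $\alpha<\alpha'$ and $\alpha\notin R$.

A piece $u$ at $\alpha$ \emph{precedes} a piece at $\beta>\alpha$ if $u=1$ on $B_{n,\beta}^f$ for all $f\in F$. By (f) and the regularity of $\varkappa_j$, any countable family of pieces precedes some further piece of either sign.

\smallskip
\emph{Step 4: conclusion.} Let $u$ be a product of $a$ pieces at $\alpha_1<\dots<\alpha_a$, each preceding the later ones. By (d) and (e), we have $|u-1|\le\eps$ on $C_0$ and on $P^f_{n,\alpha_1}$, and $\int_{B^f_{n,\alpha_i}}u\le2\eps$ for each $i$.

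Let $\psi$ be as in (c), with $f\in F$. Then $\|r_{n,\alpha_1}\psi\|^2\ge1-3\eps$. Consider the spectral measure of $\psi$ for the commuting projections $p(\overline B_{m,\beta})$. By (f), $T\le2ak$ almost surely. The expected number of $i$ with $p(\overline B_{n,\alpha_i})=1$ is at most $2\eps a$, so $T\ge a/2$ with probability at least $1-4\eps$. Hence $\|z_n\psi\|^2\ge1-4\eps$. If $\alpha_1\in S^\pm$, it follows that $\|b_j^\pm\psi\|^2\ge1-7\eps$. Together with (a), this gives
\begin{equation}\label{sign}\langle X^\theta,v_u\rangle=\pm\langle X_j\xi,\xi'\rangle+O(\sqrt\eps),\end{equation}
with a constant independent of $\eps$ and $u$.

Now choose pieces $u_1,u_1',u_2,u_2',\dots$, each preceding the later ones, with $u_i$ from $S^+$ and $u_l'$ from $S^-$. Choose $a-2$ further pieces in order after all of these, and let $t$ be their product. For $u=u_iu_l't$, the sign in \eqref{sign} is $+$ if $i\le l$ and $-$ if $i>l$.

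So the difference of the two iterated weak$^*$ limits of $v_{u_iu_l't}$ takes the value $2\langle X_j\xi,\xi'\rangle+O(\sqrt\eps)$ at $X^\theta$. This difference has norm at most $2$, and it annihilates $\W$ by (b). Letting $\eps\to0$ gives \eqref{goal}.
\end{proof}

\section{Groups that are locally solvable modulo small subgroups}\label{solv}

For a compact subgroup $N$, call a set $E\subset G$ \emph{$N$-equicontinuous} if $\bigcap_{f\in E}fUNf^{-1}$ is a neighbourhood of $e$ for every neighbourhood $U$ of $e$.

\begin{theorem}\label{T:solv}
Let $G$ be metrizable. Let $N_i$, $i\in\N$, be compact subgroups such that each neighbourhood of $e$ contains one of them. Suppose that, for each $i$:
\begin{enumerate}
\item $N_i$ is normal in an open subgroup $H_i$, and $H_i/N_i$ is solvable and not discrete;
\item $G$ is a countable union of $N_i$-equicontinuous sets.
\end{enumerate}
Then there is an admissible map.
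\end{theorem}
\begin{proof}
Write $G$ as an increasing union $\bigcup_jE_{i,j}$ of $N_i$-equicontinuous sets, on each of which the modular function is bounded above and away from $0$. Let $\zeta_{i,n}$ be the $L^2$-normalized characteristic function of $U_nN_i$, where $(U_n)$ is a decreasing base of compact neighbourhoods of $e$ in $H_i$. This vector is fixed by $\lambda(N_i)$.

Let $(k_j,i_j,\epsilon_j)$ run through $\N\times\N\times\{\pm1\}$, taking each value infinitely often. Let $\mathscr U_{j,n}$ consist of the states given by the vectors $\lambda(f)\zeta_{i_j,n}$ with $f\in E_{i_j,j}$. This set is equicontinuous at $e$. Since $N_i$ is a null set, the measures of the supports of its members tend uniformly to $0$ as $n\to\infty$. Take $n_j$ and $b_j$ from Lemma \ref{blocks}, and put
\[\theta(x)=\sum_j\epsilon_j\,b_jx_{k_j}b_j.\]

Let $X$ be a finite sum and let $\eps>0$. Choose $k$ with $\|X_k\|>\|X\|-\eps$. Choose $i$ such that $X_k$ has norm greater than $\|X\|-\eps$ on the space $L^2(G/N_i)$ of right $N_i$-invariant functions.

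Regard all groups as discrete for a moment. Since $H_i/N_i$ is amenable, its representation on $L^2(H_i/N_i)$ is weakly contained in that on $\ell^2(H_i/N_i)$. Induction preserves weak containment \cite[Appendices F and G]{BHV}, so $L^2(G/N_i)$ is weakly contained in $\ell^2(G/N_i)$. Hence there are finitely supported unit vectors $\xi,\xi'\in\ell^2(G/N_i)$ with $|\langle X_k\xi,\xi'\rangle|>\|X\|-\eps$.

Let $j\to\infty$ through the indices with $(k_j,i_j)=(k,i)$. Put
\[\psi_j=\sum_{fN_i}\xi(fN_i)\,\lambda(f)\zeta_{i,n_j},\]
and define $\psi_j'$ likewise from $\xi'$. For large $j$ these are unit vectors, and $\langle X_k\psi_j,\psi_j'\rangle=\langle X_k\xi,\xi'\rangle$. Moreover $b_j\psi_j-\psi_j\to0$ and $b_j\psi_j'-\psi_j'\to0$. Thus
\[\langle X^\theta\psi_j,\psi_j'\rangle=\epsilon_j\langle X_k\xi,\xi'\rangle+o(1).\]
On the other hand, $\langle w\psi_j,\psi_j'\rangle$ converges for every $w\in\W$, by Lemma \ref{mean} applied to the operators $\lambda(f')^*w\lambda(f)$. Both signs occur infinitely often, so $\dist(X^\theta,\W)\ge\|X\|-\eps$.
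\end{proof}

\section{Groups with a non-solvable Lie quotient}\label{lie}

Here the approximants are not needed. We write $VN(G)$ as matrices over the algebra of a smaller group, and use a free group to make room for those matrices.

\begin{lemma}\label{room}
For each $k\ge2$ there are $a_1,\dots,a_k,\zeta\in\C\F_2$ such that
\[\Bigl\|\sum_la_la_l^*\Bigr\|_{C^*(\F_2)}\le1,\qquad\|\zeta\|_2=1,\qquad\sum_l\|a_l\zeta\|_2^2>k-\frac1k.\]
\end{lemma}
\begin{proof}
Let $\rho$ be an irreducible representation of $C_r^*(\F_2)$. It is infinite-dimensional, so there is a contractive row of rank-one operators sending one unit vector to $k$ orthonormal vectors. By Kaplansky's theorem, this row can be approximated strongly by the image of a row $(a_l)$ over $\C\F_2$ that is contractive in $C^*(\F_2)$. We may thus assume $\|\rho(\sum_la_l^*a_l)\|>k-1/k$. The norm in the regular representation is at least as large, which gives $\zeta$.
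\end{proof}

\begin{theorem}\label{T:lie}
Let $G$ be metrizable, and suppose that its identity component $G_0$ has a non-solvable Lie quotient. Then there is a linear contraction $\theta\colon VN(G)\to VN(G)$ with $\dist(\theta(X),\W)=\|X\|$ for all $X$.
\end{theorem}
\begin{proof}
\emph{Step 1: matrices over a subgroup.} Consider the closed normal subgroups $D$ of $G_0$ for which $G_0/D$ is a non-abelian simple Lie group with trivial centre. By hypothesis there is at least one. There are only countably many. Indeed, take a sequence of subgroups $N$ as in Theorem \ref{split} that shrink to $e$. Each $D$ contains some $G_0\cap N$, and each Lie group $G_0/(G_0\cap N)$ has finitely many such quotients.

Fix $D$. Its normalizer $G_1$ is closed and has countable index, so it is open. Conjugation gives a continuous homomorphism $\pi$ from $G_1$ into the Lie group $\operatorname{Aut}(G_0/D)$. It maps $G_0$ openly onto the identity component. Put $P=\pi(G_1)$ and $J=\ker\pi$. Then $G/J$ is second countable.

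The regular representation of $G$ is induced from that of $J$. This gives a normal embedding of $VN(G)$ into $B(L^2(G/J))\,\bar\otimes\,VN(J)$, where $L^2(G/J)$ is separable. Compressing by increasing finite-rank projections, we obtain linear contractions
\[R_k\colon VN(G)\to M_k(VN(J))\quad\text{with}\quad\|R_k(X)\|\to\|X\|.\]
Let $\Delta$ be the normal representation of $VN(G_1)$ that extends $g\mapsto\lambda(g)\otimes\lambda_P(\pi(g))$ on $L^2(G_1)\otimes L^2(P)$. Then $\Delta(x)=x\otimes1$ for $x\in VN(J)$.

\smallskip
\emph{Step 2: the map.} Almost every pair of elements of a connected non-solvable Lie group generates a free group \cite{E}. So there are homomorphisms $\iota_j\colon\F_2\to G_0$ such that $\pi\iota_j$ is injective and $\iota_j(s)\to e$ for each $s\in\F_2$.

Fix elements as in Lemma \ref{room} for each $k\ge2$. Let $(k_j,\epsilon_j)$ take each value in $\{2,3,\dots\}\times\{\pm1\}$ infinitely often. Let $\alpha_n\in L^2(P)$ be the normalized characteristic functions of a decreasing base of compact neighbourhoods of $e$. With $a_l,\zeta$ the elements for $k=k_j$, put
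\[\zeta_j(n)=\lambda_P(\pi\iota_j(\zeta))\alpha_n,\qquad\zeta_{j,l}(n)=\lambda_P(\pi\iota_j(a_l\zeta))\alpha_n.\]
For fixed $j$ and large $n$, these vectors have the same inner products as $\zeta$ and the $a_l\zeta$ have in $\ell^2(\F_2)$. We use only such $n$.

With $\phi_i$ as in the proof of Lemma \ref{blocks} for $G_1$, let $\Xi_j$ be the set of unit vectors $\lambda(\phi_i)\xi$, where $i\le j$, $\xi\in L^2(G_1)$ and $\|\xi\|\le2$. The states of the vectors in $\Xi_j$ are equicontinuous, and $\bigcup_j\Xi_j$ is dense in the unit sphere.

Apply Lemma \ref{blocks}, in $G_1$, to the states given through $\Delta$ by the normalized vectors $\xi\otimes\zeta_{j,l}(n)$ with $\xi\in\Xi_j$ and $l\le k_j$. Its hypothesis holds because $J$ is a null set. We obtain $n_j$ and orthogonal projections $b_j\in VN(G_1)$. Write $\zeta_j=\zeta_j(n_j)$ and $\zeta_{j,l}=\zeta_{j,l}(n_j)$. Let $\mathbf a_j$ be the contractive row $(\iota_j(a_l))_{l\le k_j}$, and define the linear contraction
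\[\theta(X)=\sum_j\epsilon_j\,b_j\,\mathbf a_jR_{k_j}(X)\mathbf a_j^*\,b_j.\]

\smallskip
\emph{Step 3: the estimate.} Fix $k$ and unit vectors $\xi=(\xi_l)$, $\xi'=(\xi_l')$ in $L^2(G_1)^k$. Let $j\to\infty$ through the indices with $k_j=k$. Put
\[\Psi_j=\sum_l\xi_l\otimes\zeta_{j,l},\qquad\Phi_j=(\xi_l\otimes\zeta_j)_{l\le k}.\]
By the choice of $b_j$, we have $\Delta(b_j)\Psi_j-\Psi_j\to0$. Since $\iota_j(s)\to e$, we also have
\[\Delta(\iota_j(a_l))(\xi_l\otimes\zeta_j)-\xi_l\otimes\zeta_{j,l}\to0.\]
Hence $\Psi_j-\Delta(\mathbf a_j)\Phi_j\to0$ and $\limsup\|\Psi_j\|\le1$.

Let $D_j=1-\Delta(\mathbf a_j)^*\Delta(\mathbf a_j)$, a positive contraction. Treating the coordinates of $\Phi_j$ one at a time gives
\[\limsup_j\|D_j^{1/2}\Phi_j\|\le\sum_l\|\xi_l\|\bigl(1-\|a_l\zeta\|_2^2\bigr)^{1/2}\le k^{-1/2}.\]
So $\limsup\|\Delta(\mathbf a_j)^*\Psi_j-\Phi_j\|\le k^{-1/2}$. Define $\Psi'_j$ likewise from $\xi'$, and let $v_j\in A(G_1)\subset A(G)$ be the functional $\langle\Delta(\cdot)\Psi_j,\Psi_j'\rangle$. Then $\limsup\|v_j\|\le1$, and
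\begin{equation}\label{lieest}\limsup_j\bigl|\langle\theta(X),v_j\rangle-\epsilon_j\langle R_k(X)\xi,\xi'\rangle\bigr|\le2k^{-1/2}\|X\|.\end{equation}

Let $w\in\W$ and $v\in A(G_1)$. The functional $u\mapsto\langle w,v\cdot(u\circ\pi)\rangle$ on $A(P)$ is weakly almost periodic. This is immediate from the double limit criterion when $v$ is a product $v_1v_2$, and products span a dense subspace. Now
\[v_j=\sum_{l,m}\omega_{\xi_l,\xi_m'}\cdot(\omega_{\zeta_{j,l},\zeta_{j,m}}\circ\pi).\]
The supports of the $\zeta_{j,l}$ shrink to $e$, and their inner products do not depend on $j$. By Lemma \ref{mean} for $P$, the sequence $\langle w,v_j\rangle$ converges. Both signs occur infinitely often in \eqref{lieest}, so
\[\dist(\theta(X),\W)\ge\|R_k(X)\|-2k^{-1/2}\|X\|.\]
Let $k\to\infty$.
\end{proof}

\section{Groups with an open abelian subgroup of infinite rank}\label{ab}

An infinite elementary abelian group has so many automorphisms that blocks defined by size, as in Lemma \ref{blocks}, are of no use. We label the characters by ordered products in finite simple groups instead. Weakly almost periodic functions do not see the order of the factors, while these products do.

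\begin{theorem}\label{T:ab}
Let $G$ be metrizable, with a profinite abelian open subgroup $K$ such that $K/K^p$ is infinite for some prime $p$. Then there is an admissible map.
\end{theorem}
\begin{proof}
\emph{Step 1: the blocks.} We have $K/K^p\cong(\mathbb Z/p)^{\N}$. Lift the standard basis to a sequence $k_i\to e$ in $K$, and let $\epsilon_i\in\widehat K$ be the coordinate characters. For $\tau\in\widehat K$, the set $I(\tau)=\{i:\tau(k_i)\ne1\}$ is finite.

For $m\ge1$ let $S_m$ be the alternating group of degree $m+5$, so that $\sum_m1/|S_m|<1/100$. Choose a sequence $(s_{m,i})_i$ in $S_m$ that takes each value infinitely often and has $s_{m,i}=1$ for $i\le m$. Put
\[\sigma_m(\tau)=\prod_{i\in I(\tau)}s_{m,i},\]
with the factors in increasing order of $i$. For each $\tau$ we have $\sigma_m(\tau)=1$ for all large $m$. Also
\begin{equation}\label{mult}\sigma_m(\tau\chi)=\sigma_m(\tau)\sigma_m(\chi)\quad\text{if }\chi(k_i)=1\text{ for all }i\le\max I(\tau).\end{equation}
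Let $b_m\in VN(K)=\ell^\infty(\widehat K)$ be the characteristic function of the set of $\tau$ for which $m$ is the least index with $\sigma_m(\tau)=1$. Define
\[\theta(x)=\sum_m(-1)^mb_mx_mb_m.\]

\smallskip
\emph{Step 2: the functionals.} Let $X$ be a finite sum. Choose compactly supported, locally constant unit vectors $\xi,\xi'$ with $|\langle X\xi,\xi'\rangle|\ge\frac9{10}\|X\|$. They are supported in finitely many distinct cosets $Kf$, $f\in F$. Choose an open subgroup $L\subset K$ under which they are right invariant, and so small that $L_f=fLf^{-1}\subset K$ for all $f\in F$.

Let $\mathscr H$ be the finite-dimensional space of right $L$-invariant functions on $KF$. It is the orthogonal sum of the lines $\mathscr H_{f,\tau}\subset L^2(Kf)$ on which $K$ acts by $\tau$. Here $f\in F$, and $\tau$ runs over the characters that are trivial on $L_f$.

Let $\Gamma$ be the group of tuples $\gamma=(\chi_f)\in\widehat K^F$ for which the character $\chi(l)=\chi_f(flf^{-1})$ of $L$ does not depend on $f$. For finite $C\subset K$, let $\Gamma_C$ be the subgroup of tuples that are trivial on $C$. For $\eta\in\mathscr H$ put $\eta_\gamma(kf)=\overline{\chi_f(k)}\,\eta(kf)$. Then $\|\eta_\gamma\|=\|\eta\|$, and we have the following.
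\begin{enumerate}
\item[(a)] If $\eta\in\mathscr H_{f,\tau}$, then $K$ acts on $\eta_\gamma$ by the character $\tau\chi_f$.
\item[(b)] For each $g\in G$ there is a finite $C$ such that $\langle\lambda(g)\eta_\gamma,\eta'_\gamma\rangle=\langle\lambda(g)\eta,\eta'\rangle$ for all $\gamma\in\Gamma_C$ and $\eta,\eta'\in\mathscr H$.
\item[(c)] For $w\in\W$, the function $\gamma\mapsto\langle w\xi_\gamma,\xi_\gamma'\rangle$ is weakly almost periodic on $\Gamma$.
\end{enumerate}
Part (a) is immediate. In (b), the two integrands differ by a factor that is constant on each of finitely many cosets $hL$. Each of its values has the form $\chi_{f'}(k')\overline{\chi_f(k)}$, with $k,k'\in K$ independent of $\gamma$. For (c), split $\xi$ and $\xi'$ along the cosets of $L$. The function becomes a linear combination of products of a character of $\Gamma$ with a function $\gamma\mapsto\langle w',\chi1_L\rangle$, where $w'\in\W$. The map $\gamma\mapsto\chi1_L\in A(G)$ is bounded and multiplicative, so the double limit criterion applies.

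\smallskip
\emph{Step 3: a perfect group of labels.} Let $n$ be so large that $\sigma_m(\tau)=1$ for all $m\ge n$ and all $\tau$ occurring in $\mathscr H$. Let $\Omega$ be the set of ultrafilters on $\Gamma$ that contain every $\Gamma_C$. It is a subsemigroup of $\beta\Gamma$, where the limit along $qq'$ is $\lim_{\gamma\to q}\lim_{\gamma'\to q'}$. By \eqref{mult},
\[\sigma(q)=\lim_{\gamma\to q}\bigl(\sigma_m(\chi_f)\bigr)_{m\le n+1,\ f\in F}\]
is a homomorphism from $\Omega$ into the finite group $\prod_{m\le n+1}S_m^F$. Its image $\mathscr L$ is therefore a group.

We claim that $\mathscr L$ projects onto each coordinate $(m,f)$. Let $s\in S_m$. For each of the infinitely many $i$ with $s_{m,i}=s$, choose $\gamma_i\in\Gamma$ with $f$-component $\epsilon_i$; this is possible because characters of subgroups extend. The $f'$-component of $\gamma_i$ has order dividing $p[K:L_{f'}]$. So, for each finite $C$, two of these tuples agree on $C$. Their quotient lies in $\Gamma_C$, and $\sigma_m$ takes the value $s^2$ on its $f$-component. Hence $s^2$ lies in the projection of $\mathscr L$. The squares generate $S_m$, which proves the claim.

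By Scott's lemma \cite{S}, a subdirect product of non-abelian finite simple groups is a direct product of full diagonal subgroups. The $S_m$ are pairwise non-isomorphic, so $\mathscr L=\prod_m\mathscr L_m$ with $\mathscr L_m\subset S_m^F$. Moreover $\mathscr L$ is perfect, and $\mathscr L_n$ has an element $h$ none of whose coordinates is $1$.

Let $r=|\mathscr L|$. Each $g\in\mathscr L$ is a product of commutators $a^{r-1}b^{r-1}ab$. So it is the value of a word, in the alphabet $\mathscr L$, in which each letter occurs a multiple of $r$ times. By appending powers $a^r$, we can make the words for different $g$ rearrangements of one another. Replace each letter by a fixed preimage in $\Omega$. This gives $q_g\in\Omega$ with $\sigma(q_g)=g$. The weakly almost periodic compactification of $\Gamma$ is a commutative semigroup \cite{BJM}, so all the $q_g$ have the same image in it. By (c),
\begin{equation}\label{same}\lim_{\gamma\to q_g}\langle w\xi_\gamma,\xi'_\gamma\rangle\ \text{ does not depend on }g\qquad(w\in\W).\end{equation}

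\smallskip
\emph{Step 4: conclusion.} Let $g=(g_{m,f})\in\prod_{m<n}\mathscr L_m$. For $m<n$, let $P_m$ be the projection of $\mathscr H$ onto the sum of the lines $\mathscr H_{f,\tau}$ for which $m$ is the least index with $\sigma_m(\tau)g_{m,f}=1$. Put $P=1-\sum_{m<n}P_m$.

If $g$ is chosen uniformly at random, each $g_{m,f}$ is uniform in $S_m$. So each line is killed by $P$ with probability less than $1/100$. We may therefore fix $g$ with
\[\|\xi-P\xi\|+\|\xi'-P\xi'\|\le\tfrac15,\quad\text{and hence}\quad|\langle XP\xi,P\xi'\rangle|\ge\tfrac7{10}\|X\|.\]

Put $g^+=(g,1,1)$ and $g^-=(g,h,1)$ in $\mathscr L$, and let $\eta\in\mathscr H$. By (a) and \eqref{mult}, along either of $q_{g^\pm}$ we eventually have $b_m\eta_\gamma=(P_m\eta)_\gamma$ for $m<n$. The remaining part $(P\eta)_\gamma$ lies in the range of $b_n$ along $q_{g^+}$, and in the range of $b_{n+1}$ along $q_{g^-}$.

Now subtract the two limits of $\langle X^\theta\xi_\gamma,\xi'_\gamma\rangle$. By (b), the terms with $m<n$ cancel, and \eqref{same} gives
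\[2\dist(X^\theta,\W)\ge|\langle(X_n+X_{n+1})P\xi,P\xi'\rangle|.\]
The compressions of $X_n$ to the finite-dimensional space $\mathscr H$ converge in norm to that of $X$. Letting $n\to\infty$, we obtain $\dist(X^\theta,\W)\ge\frac7{10}\|X\|$.
\end{proof}

\section{Groups with no open abelian subgroup}\label{tall}

In this section $G$ is metrizable and totally disconnected, and has no open abelian subgroup. Fix a compact open subgroup $K$. It has countably many open subgroups. By a theorem of Moore \cite{M}, each of them has irreducible representations of arbitrarily large dimension. We use these large matrix blocks to undo the cocycle that prevents $K$ from splitting off.

Let $L\subset K$ be open, of index at most $\rho$. For $\sigma\in\widehat L$, write $VN(L)_\sigma$ for the corresponding matrix block. If $\Sigma\in\widehat K$ contains $\sigma$, then $\dim\sigma\le\dim\Sigma\le\rho\dim\sigma$. Hence $\Sigma|_L$ and $\operatorname{Ind}_L^K\sigma$ are each sums of at most $\rho$ irreducible representations.

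Let $z(\delta,\rho)$ be the central projection of $VN(K)$ given by the irreducible representations whose dimension lies in $[\delta,\rho\delta]$. It acts as the identity on $VN(L)_\sigma$ when $\dim\sigma=\delta$.

\begin{lemma}\label{units}
Let $L_1,\dots,L_k\subset K$ be open subgroups of index at most $\rho$. Let $\mathscr T$ be a finite set, and let $\delta\ge2k\rho^2|\mathscr T|$. For each $i$ and each $\sigma\in\widehat{L_i}$ of dimension $\delta$, one can choose rank-one matrix units $(e^{i,\sigma}_{\beta\beta'})_{\beta,\beta'\in\mathscr T}$ in $VN(L_i)_\sigma$ so that all the projections $e^{i,\sigma}_{\beta\beta}$ are pairwise orthogonal.
\end{lemma}
\begin{proof}
We use induction on $i$. Let $e\in VN(K)$ be the sum of the projections chosen for the earlier indices. It has rank at most $k\rho|\mathscr T|$ in each irreducible representation of $K$, and so rank at most $k\rho^2|\mathscr T|$ in $\operatorname{Ind}_{L_i}^K\sigma$.

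Let $E\colon VN(K)\to VN(L_i)$ be the canonical faithful conditional expectation. Then $\sigma(E(e))$ is a compression of $(\operatorname{Ind}_{L_i}^K\sigma)(e)$, so its kernel has dimension at least $|\mathscr T|$. Choose the matrix units on this kernel. Each new projection $p$ satisfies $E(pep)=0$, and therefore $ep=0$.
\end{proof}

\begin{theorem}\label{T:tall}
There is an admissible map.
\end{theorem}
\begin{proof}
\emph{Step 1: plans.} Say that $d,d'\in G$ have the same \emph{germ} if $d^{-1}d'$ centralizes a neighbourhood of $e$. A germ is determined by a continuous homomorphism from an open subgroup of $K$ into $K$. So there are at most $2^{\aleph_0}$ germs. Embed the set of germs in $\{0,1\}^{\N}$, and let $[d]_r$ denote the first $r$ digits of the germ of $d$. Fix a countable dense set $D\subset K$.

A \emph{plan} consists of positive integers $j,k,m,r$, open subgroups $L_1,\dots,L_k$ of $K$, and a partially defined map
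\[\iota\colon\{0,1\}^r\times\{1,\dots,k\}\to\{1,\dots,k\}\times D.\]
There are countably many plans. For each plan, let $\rho=\max_i[K:L_i]$. Let $\mathscr T$ be the finite set of functions from $\{0,1\}^r\times\{1,\dots,k\}$ to the $m$-th roots of unity. Choose two dimensions $\delta,\delta'\ge2k\rho^2|\mathscr T|$ of irreducible representations of $L_1$. Proceeding by induction over the plans, we can make all the intervals $[\delta,\rho\delta]$ and $[\delta',\rho\delta']$ pairwise disjoint. For each plan, fix matrix units for $\delta$ as in Lemma \ref{units}.

\smallskip
\emph{Step 2: the map.} Fix a plan, and let $g\in G$ satisfy $gL_ig^{-1}=L_{i'}$. Conjugation by $g$ carries each $\sigma\in\widehat{L_i}$ to some $g\sigma\in\widehat{L_{i'}}$. When $\dim\sigma=\delta$, choose a unitary $b_\sigma$ of $VN(L_i)_\sigma$ such that
\[\lambda(g)b_\sigma\,e^{i,\sigma}_{\beta\beta'}\,b_\sigma^*\lambda(g)^*=e^{i',g\sigma}_{\beta\beta'}\qquad(\beta,\beta'\in\mathscr T).\]
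We make this choice depend on $g$ only through the isomorphism $L_i\to L_{i'}$ that $g$ induces. Define the partial isometry
\[W_\beta(g,i,i')=\sum_{\dim\sigma=\delta}\lambda(g)b_\sigma e^{i,\sigma}_{\beta\beta}.\]
Put $W_\beta(g,i,i')=0$ if $gL_ig^{-1}\ne L_{i'}$. For $y=\sum_dy_d\lambda(d)\in\C G$, let
\[Y(y)=\sum_{d,\,i}y_d\sum_{\beta\in\mathscr T}\beta([d]_r,i)\,W_\beta(d\gamma,i,i'),\qquad(i',\gamma)=\iota([d]_r,i),\]
omitting the pairs $(d,i)$ where $\iota$ is undefined. The inner sum is a contraction, so $\|Y(y)\|\le k\sum_d|y_d|$. Also $Y(y)$ is supported on both sides by $z(\delta,\rho)$.

For an operator $a$, put $t(a)=a\,h(a^*a)$, where $h(s)=\min(1,s^{-1/2})$. Then $t(a)$ is a contraction, $t(a)=a$ if $\|a\|\le1$, and $t$ commutes with $*$-homomorphisms. Define the contraction
\[\theta(x)=\sum_{\text{plans}}t(Y(x_j)),\]
where each plan supplies its own $j$ and $Y$.

\smallskip
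\emph{Step 3: a matrix model for a finite sum.} Let $X$ be a finite sum, and let $\eps>0$. Choose $j$, and compactly supported, locally constant unit vectors $\xi,\xi'$, with $|\langle X_j\xi,\xi'\rangle|>\|X\|-\eps$. Let $S$ be the union of the supports of the $(x_\nu)_j$, and let $F$ be the union of the supports of $\xi$ and $\xi'$.

Since $F$ is compact, there is an open subgroup $L_0\subset K$ with the following properties. The vectors $\xi,\xi'$ are right $L_0$-invariant. For $f\in F$, the group $fL_0f^{-1}$ lies in $K$, and it is centralized by $d^{-1}d'$ whenever $d,d'\in S$ have the same germ.

Let $Q$ be the centralizer of $L_0$, regarded as a discrete group, and put $O=QL_0$. Let $f_1,\dots,f_k\in F$ represent the cosets $fO$ that meet $F$. Whenever $d\in S$ and $df_i\in f_{i'}O$, write
\[f_{i'}^{-1}df_i=q(d,i)\,c,\qquad q(d,i)\in Q,\ c\in L_0.\]
By the choice of $L_0$, the existence and value of $i'$ depend only on $i$ and the germ of $d$. We can choose $c$ to depend only on these as well.

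For $y\in\C G$ supported in $S$, let $\widetilde y\in M_k(\C Q)$ have $(i',i)$ entry $\sum y_d\,q(d,i)$, summed over the $d$ with $df_i\in f_{i'}O$. The central subgroup $Z=Q\cap L_0$ of $Q$ is amenable, so $M_k(C_r^*(Q))$ acts on $\C^k\otimes\ell^2(Q/Z)$. Identify this space with $\ell^2(\bigcup_if_iO/L_0)\subset L^2(G)$, which contains $\xi$ and $\xi'$. Then $\widetilde y$ acts as the compression of $y$. If $\|y\|\le1$, so does $t(\widetilde y)$. Therefore
\[\widetilde X=\sum_\nu c_\nu\,t\bigl(\widetilde{(x_\nu)_j}\bigr)\in M_k(C^*_r(Q))\]
has norm greater than $\|X\|-\eps$. Choose finitely supported unit vectors $\alpha,\alpha'\in\C^k\otimes\ell^2(Q)$ with $|\langle\widetilde X\alpha,\alpha'\rangle|>\|X\|-\eps$.

\smallskip
\emph{Step 4: a plan that realizes the model.} Let $L\subset L_0$ be open and let $m\in\N$. Consider the plan with the above $j,k,m$ and with $L_i=f_iLf_i^{-1}$, in which $r$ is large enough to separate the germs of the elements of $S$. Define $\iota$ only on the pairs $([d]_r,i)$ with $d\in S$ for which $i'$ exists, by
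\[\iota([d]_r,i)=(i',\gamma),\qquad\gamma\in D\cap f_ic^{-1}Lf_i^{-1}.\]
Then $g=d\gamma=f_{i'}\,q(d,i)\,l\,f_i^{-1}$, where $l\in L$ depends only on $([d]_r,i)$. Since $Q$ centralizes $L$, we have $gL_ig^{-1}=L_{i'}$, and the induced isomorphism also depends only on $([d]_r,i)$.

Fix $\sigma\in\widehat L$ of dimension $\delta$, realized on a left invariant subspace of $L^2(L)$. Put $\sigma_i=f_i\sigma$, so that $g\sigma_i=\sigma_{i'}$. For each $i$, choose orthonormal vectors $\eta^i_\beta$, $\beta\in\mathscr T$, in this subspace such that $\lambda(f_i)^*e^{i,\sigma_i}_{\beta\beta'}\lambda(f_i)$ maps $\eta^i_{\beta'}$ to $\eta^i_\beta$. We have
\[\lambda(f_{i'})^*\lambda(g)b_{\sigma_i}\lambda(f_i)=\lambda(q(d,i))\,U,\qquad U=\lambda(l)\lambda(f_i)^*b_{\sigma_i}\lambda(f_i).\]
The unitary $U$ of $VN(L)_\sigma$ depends only on $([d]_r,i)$. It carries the $i$-th system of matrix units to the $i'$-th. Hence $U\eta^i_\beta=\vartheta\,\eta^{i'}_\beta$, where the unimodular number $\vartheta=\vartheta([d]_r,i)$ does not depend on $\beta$. Fix $\beta\in\mathscr T$ with $|\beta\vartheta-1|\le\pi/m$ at all these pairs.

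Define a linear map $V$ on finitely supported vectors by
\[V\delta_{(i,q)}=\lambda(f_iq)\eta^i_\beta.\]
This vector lies in the range of $e^{i,\sigma_i}_{\beta\beta}$, and $W_\beta(g,i,i')$ sends it to $\vartheta\,V\delta_{(i',\,q(d,i)q)}$. The projections of Lemma \ref{units} are orthogonal, so for $y$ supported in $S$ we obtain
\[Y(y)V=V\widetilde y_m,\qquad Y(y)^*V=V\widetilde y_m^{\,*}.\]
Here $\widetilde y_m$ is obtained from $\widetilde y$ by multiplying the term of $(d,i)$ by the value of $\beta\vartheta$ at $([d]_r,i)$.

Now let $m\to\infty$, and let $L$ shrink to $e$ along a sequence. The cosets $f_iqL$, for $(i,q)$ in any given finite set, are eventually disjoint. So $V$ is eventually isometric on the vectors supported in that set. The operators $Y((x_\nu)_j)$ remain bounded, so $h$ can be approximated uniformly by polynomials on the relevant interval. The range of $V$ lies under $z(\delta,\rho)$, so no other plan contributes. It follows that
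\begin{equation}\label{on}\langle X^\theta V\alpha,V\alpha'\rangle\longrightarrow\langle\widetilde X\alpha,\alpha'\rangle.\end{equation}

\smallskip
\emph{Step 5: conclusion.} For each of these plans, take an irreducible subspace of $L^2(L)$ of dimension $\delta'$. Choose in it vectors $\eta'^1,\dots,\eta'^k$ with the same inner products as $\eta^1_\beta,\dots,\eta^k_\beta$, and put $V'\delta_{(i,q)}=\lambda(f_iq)\eta'^i$. The range of $V'$ lies under $z(\delta',\rho)$, so $X^\theta V'=0$.

For $w\in\W$, apply Lemma \ref{mean}, with $N=\{e\}$, to the finitely many operators $\lambda(f_{i'}q')^*w\lambda(f_iq)$ that occur. This gives
\[\langle wV\alpha,V\alpha'\rangle-\langle wV'\alpha,V'\alpha'\rangle\longrightarrow0.\]
All four vectors eventually have norm $1$. Together with \eqref{on}, this yields $2\dist(X^\theta,\W)\ge\|X\|-\eps$.
\end{proof}

\section{The final step}\label{final}

Theorem B is Theorem \ref{T:lie}, since $X\mapsto\theta(X)+\W$ is then a linear isometry. It remains to check that the five cases cover all non-discrete groups.

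\begin{theorem}\label{main}
Every non-discrete locally compact group $G$ has an admissible map.
\end{theorem}
\begin{proof}
By Theorem \ref{T:nonmet} we may assume that $G$ is metrizable.

\emph{Suppose first that $G_0\ne\{e\}$.} By Theorem \ref{T:lie} we may assume that all Lie quotients of $G_0$ are solvable. Take subgroups $N_i\subset H_i$ from Theorem \ref{split}, with the $N_i$ shrinking to $e$ and none of them containing $G_0$. Then $H_i=G_0N_i$, and $H_i/N_i$ is a non-trivial connected solvable Lie group. This is condition (1) of Theorem \ref{T:solv}.

Fix $i$. For each $f\in G$ there is a $j$ with $f^{-1}N_jf\subset N_i$. Conjugation by $f^{-1}$ then induces a homomorphism of connected Lie groups $H_j/N_j\to H_i/N_i$. Fix norms on the Lie algebras. The elements $f$ for which this holds with a given $j$, and with a differential of norm at most a given integer, form an $N_i$-equicontinuous set. This gives condition (2), and Theorem \ref{T:solv} applies.

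\emph{Suppose now that $G$ is totally disconnected.} If it has no open abelian subgroup, Theorem \ref{T:tall} applies. Otherwise it has an infinite profinite abelian open subgroup $K$. If $K/K^p$ is infinite for some prime $p$, Theorem \ref{T:ab} applies.

In the remaining case the subgroups $K^n$ are all open, and they form a base at $e$. The sets $E_j=\{f\in G:f^{-1}K^jf\subset K\}$ cover $G$. For $f\in E_j$ we have $f^{-1}K^{jn}f\subset K^n$, so $E_j$ is $\{e\}$-equicontinuous. Theorem \ref{T:solv} therefore applies with $H_i=K$ and $N_i=\{e\}$.
\end{proof}

Theorem A follows from Theorem \ref{main} and Lemma \ref{criterion}.

\begin{remark}
The proof gives a constant that does not depend on the group. For every non-discrete $G$, there is an operator of norm at most $2$ from a closed subspace of $VN(G)/\W$ onto $VN(G)$, under which every contraction has a preimage of norm at most $1$. In particular, $VN(G)/\W$ and $VN(G)$ have the same density character.
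\end{remark}

\end{document}
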